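# A short proof of Najnudel's penalization theorem for Walsh Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Najnudel proved that Walsh Brownian motion, weighted by $\exp(\alpha_{N_t}X_t+\gamma L_t)$, converges as $t\to\infty$. He also identified the limiting martingale and the limiting process. We give a short proof of all these statements, for all values of the parameters. We first build the limit process by one path transformation and compute its density by one integration. Convergence then requires only a lower bound, which follows from an exact formula for a ratio of partition functions.

## 1. The theorem

Let $E$ be a finite set of rays and $\mu$ a probability on $E$ with all $\mu_m>0$. Let $W$ be the law of the Walsh Brownian motion, or *spider*, $A=(X,N)$ started at the origin. Here $X$ is the distance to the origin and $N$ is the current ray. Let $L$ be the local time at the origin, normalized so that $X-L$ is a Brownian motion. Let $(\mathcal F_s)$ be the canonical filtration. We write $W[\cdot]$ for expectation.

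For $\alpha\in\mathbb R^E$ and $\gamma\in\mathbb R$, define
$$
W^{(t)}=z_t^{-1}\,e^{\alpha_{N_t}X_t+\gamma L_t}\cdot W,
\qquad z_t=W\big[e^{\alpha_{N_t}X_t+\gamma L_t}\big].
$$
Put
$$
\bar\alpha=\max_m\alpha_m,\qquad J=\{m:\alpha_m=\bar\alpha\},\qquad
\beta=\max(0,\bar\alpha,\gamma),\qquad \kappa=\beta-\gamma\ge0 .
$$
Define a probability $\nu$ on $E$ by $\nu=\mu(\,\cdot\mid J)$ if $\max(\bar\alpha,\gamma)\ge0$, and otherwise by
$$
\nu_k=\mu_k\,\frac{|\gamma|/\alpha_k^{2}+\sum_m\mu_m/|\alpha_m|}{\sum_m\mu_m(|\alpha_m|+|\gamma|)/\alpha_m^{2}} .
$$
Set $\theta_k=\kappa\nu_k/\mu_k$. Finally, write $\operatorname{sh}_b(x)=\sinh(bx)/b$, with $\operatorname{sh}_0(x)=x$.

**Theorem** (Najnudel [N, Theorems 1 and 2]).

**(a)** *There is a probability $Q$ on $\mathcal F_\infty$ such that $W^{(t)}(\Lambda)\to Q(\Lambda)$ as $t\to\infty$, for every $s\ge 0$ and $\Lambda\in\mathcal F_s$. Its density on $\mathcal F_s$ with respect to $W$ is the strictly positive martingale*
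$$
M_s=e^{\gamma L_s-\beta^2s/2}\Big(e^{-\beta X_s}+\theta_{N_s}\operatorname{sh}_\beta(X_s)\Big).\tag{1}
$$

**(b)** *Under $Q$ the process is as follows.*

1. *If $\gamma>0$ and $\gamma\ge\bar\alpha$, then $X$ is distributed as $|Y|$, where $Y$ is the bang-bang process, that is, Brownian motion from $0$ with drift $-\gamma\operatorname{sgn}(Y)$. Given $X$, the rays of the excursions are independent with law $\mu$.*
2. *If $\bar\alpha>\max(\gamma,0)$, the law of $X$ has density $\frac{\bar\alpha-\gamma}{\bar\alpha}e^{\gamma L_\infty}$ with respect to that of the absolute value of Brownian motion with drift $\bar\alpha$. Given $X$, the rays of the excursions are independent, with law $\mu(\,\cdot\mid J)$ for the last excursion and $\mu$ for the others.*
3. *If $\gamma=0$ and $\bar\alpha\le0$, then $Q=W$.*
4. *If $\gamma<0$ and $\bar\alpha\le0$, then $A$ is a spider until its local time reaches an independent exponential variable of rate $|\gamma|$. It continues as an independent three-dimensional Bessel process from $0$, on an independent ray of law $\nu$.*

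Formula (1) contains the five rows of the table in [N, Theorem 1]:

| Parameters | $\beta$ | $\theta_k$ |
|---|---|---|
| $\gamma>0,\ \gamma\ge\bar\alpha$ | $\gamma$ | $0$ |
| $\bar\alpha>\max(\gamma,0)$ | $\bar\alpha$ | $(\bar\alpha-\gamma)\mathbf 1_{k\in J}/\mu(J)$ |
| $\gamma=0,\ \bar\alpha\le0$ | $0$ | $0$ |
| $\gamma<0,\ \bar\alpha=0$ | $0$ | $\lvert\gamma\rvert\mathbf 1_{k\in J}/\mu(J)$ |
| $\gamma<0,\ \bar\alpha<0$ | $0$ | $\dfrac{\alpha_k^{-2}+\sum_m\mu_m/(\alpha_m\gamma)}{\sum_m\mu_m(\lvert\alpha_m\rvert+\lvert\gamma\rvert)/(\alpha_m^2\gamma^2)}$ |

The third theorem of [N] is a separate characterization of densities of product form. It is not treated here.

### Previous work

Roynette, Vallois and Yor [RVY1, Theorem 1.7] proved the one-ray case, stated for Brownian motion and its maximum. Panzo [Pa, Proposition 2.1] derives the one-ray partition function asymptotics in six parameter regions. General frameworks for penalization appear in [NRY] and [Y]. The fixed-time criterion in [Y, §5.1] takes the required $L^1$ convergence as a hypothesis.

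The only proof of the full theorem that I know is Najnudel's. For (a), he splits the partition function into two terms and finds an asymptotically sharp upper bound for each, in three and seven cases respectively. He then proves a nine-case comparison lemma, deduces an integrable majorant, and passes to the limit through a seven-row table of equivalents. For (b), he identifies the process from the martingale in each regime separately. This uses optional stopping, conditioning on a null event, and the Brownian meander.

### What is new

The contribution is the proof, which makes two simplifications.

- **One construction covers every regime.** The radial part of the limit is $X+(L-\eta)^+$, where $X$ is reflected Brownian motion with drift $-\beta$ and $\eta$ is an independent exponential level. One integration shows that the resulting process has density (1). This gives the existence of $Q$, the martingale property, and part (b).
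- **Convergence needs neither a table of asymptotics nor a majorant.** We write the relevant ratio of partition functions as an average of an explicit nonnegative function. We then bound this average from below, in two cases.

Scheffé's lemma and Pitman's theorem are already used for penalization in [RVY1]. Our Case 1 below parallels the integrable case [RVY1, Theorem 1.6]. The idea that $X+L$ can keep its law when the law of the local time is changed appears in [MY] and [RVY2]. No result from these papers or from [N] is used in the proof.

## 2. Three classical facts

Let $W_{x,k}$ be the law of the spider started at distance $x$ on ray $k$. Put
$$
p_t(r)=(2\pi t)^{-1/2}e^{-r^2/2t},\qquad q_t(r)=\frac{2r}{t}\,p_t(r).
$$

**The spider** [BPY]. It is a Markov process. Under $W_{x,k}$, the process $X$ is a reflected Brownian motion from $x$, and $N=k$ until $X$ first vanishes. Given $X$, the later excursions lie on independent rays of law $\mu$.

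**Skorokhod's lemma and the reflection principle** [RY, III.3 and VI.2]. Under $W_{x,k}$, the process $B=x+L-X$ is a standard Brownian motion, and $L=(S-x)^+$ with $S_t=\max_{[0,t]}B$. The pair $(S_t-B_t,S_t)$ has density $q_t(y+l)$ for $y,l>0$. On $\{L_t>0\}$ we have $(X_t,L_t)=(S_t-B_t,S_t-x)$. Together with the density of Brownian motion killed at $0$, this gives
$$
\begin{aligned}
W_{x,k}(X_t\in dy,\ L_t\in dl,\ N_t=m)&=\mu_m\,q_t(x+y+l)\,dy\,dl\qquad(l>0),\\
W_{x,k}(X_t\in dy,\ L_t=0,\ N_t=m)&=\mathbf 1_{m=k}\,\big(p_t(y-x)-p_t(y+x)\big)\,dy .
\end{aligned}\tag{2}
$$

**Pitman's theorem** [Pi], [RY, VI.3]. Under $W$, the process $R=X+L=2S-B$ is a three-dimensional Bessel process from $0$. Given $(R_v)_{v\le s}$, the variable $L_s$ is uniform on $[0,R_s]$.

## 3. Construction of the limit

In this section $\beta\ge0$, $\kappa\ge0$ and the probability $\nu$ may be arbitrary, with $\gamma=\beta-\kappa$ and $\theta_k=\kappa\nu_k/\mu_k$.

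Under a probability $\mathbf P$, let $B$ be a Brownian motion from $0$ with drift $\beta$. As under $W$, put
$$
L_t=\max_{[0,t]}B,\qquad X=L-B,\qquad R=X+L,
$$
and define $N$ by giving the excursions of $X$ independent rays of law $\mu$. Independently of this and of each other, take $V$ with law $\nu$ and $\eta$ exponential of rate $\kappa$. If $\kappa=0$, take $\eta=\infty$.

Let $\tau=\inf\{t:L_t>\eta\}$, and set
$$
\tilde X_t=X_t+(L_t-\eta)^+,\qquad
\tilde N_t=\begin{cases}N_t,&t\le\tau,\\ V,&t>\tau.\end{cases}
$$
If $\kappa>0$, then $\tau$ is finite and is the last zero of $\tilde X$. **Define $Q$ to be the law of $(\tilde X,\tilde N)$.**

**Proposition.** *For every $s\ge 0$, we have $Q=M_s\cdot W$ on $\mathcal F_s$. In particular, $M$ is a $W$-martingale of mean $1$.*

*Proof.* Fix $s>0$ and restrict all paths to $[0,s]$. For $v\le s$,
$$
L_v=L_s\wedge\min_{[v,s]}R .
$$
Indeed, both terms on the right are at least $L_v$. If $X$ has no zero in $[v,s]$, then $L_s=L_v$. Otherwise $R$ equals $L_v$ at the first such zero.

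For $0\le l\le R_s$, define the path $\Phi_l=(R_v-l\wedge\min_{[v,s]}R)_{v\le s}$, which depends only on $l$ and $R$. Since $X=R-L$ and $\tilde X=R-L\wedge\eta$, we get
$$
X=\Phi_{L_s},\qquad \tilde X=\Phi_{L_s\wedge\eta}.
$$

Let $F\ge0$ be a measurable functional. By the Cameron–Martin formula, the $\mathbf P$-law of $B$ has density $e^{\beta B_s-\beta^2s/2}$ with respect to its $W$-law. Note that $B_s=L_s-X_s=2L_s-R_s$. Since $\mathbf P(\eta\ge l)=e^{-\kappa l}$,
$$
\mathbf E\big[F(\tilde X);\,L_s\le\eta\big]
=W\big[F(X)\,e^{\gamma L_s-\beta^2s/2}\,e^{-\beta X_s}\big].\tag{3}
$$
On the complementary event, we use the elementary integral
$$
\int_l^re^{\beta(2j-r)}\,dj=e^{\beta l}\operatorname{sh}_\beta(r-l).
$$
The conditional uniformity of $L_s$ gives the first and third equalities below, and Fubini's theorem gives the second:
$$
\begin{aligned}
\mathbf E\big[F(\tilde X);\,L_s>\eta\big]
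&=e^{-\beta^2s/2}\,W\Big[\frac1{R_s}\int_0^{R_s}e^{\beta(2j-R_s)}\int_0^jF(\Phi_l)\,\kappa e^{-\kappa l}\,dl\,dj\Big]\\
&=e^{-\beta^2s/2}\,W\Big[\frac1{R_s}\int_0^{R_s}F(\Phi_l)\,e^{\gamma l}\,\kappa\operatorname{sh}_\beta(R_s-l)\,dl\Big]\\
&=W\big[F(X)\,e^{\gamma L_s-\beta^2s/2}\,\kappa\operatorname{sh}_\beta(X_s)\big].
\end{aligned}\tag{4}
$$

It remains to include the rays. Given $B$ and $\eta$, the excursions of $\tilde X$ have independent rays, and those completed by time $s$ have law $\mu$. The ray of the excursion in progress has law $\mu$ on $\{L_s\le\eta\}$ and law $\nu$ on $\{L_s>\eta\}$. Under $W$, all these rays have law $\mu$. So when $F$ also depends on the rays, (3) is unchanged and the last integrand in (4) is multiplied by $\nu_{N_s}/\mu_{N_s}$. Adding the two identities gives (1). ∎

## 4. Proof of (a)

### Reduction to a lower bound

Fix $s$, let $t>s$, and write $u=t-s$. By the Markov property, the density of $W^{(t)}$ on $\mathcal F_s$ is
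$$
M_s^{(t)}=e^{\gamma L_s}\,\frac{Z_u(X_s,N_s)}{z_t},
\qquad Z_u(x,k)=W_{x,k}\big[e^{\alpha_{N_u}X_u+\gamma L_u}\big].
$$
It suffices to prove that, for every $(x,k)$,
$$
\liminf_{t\to\infty}\frac{Z_{u}(x,k)}{z_t}\ \ge\ h:=e^{-\beta^2s/2}\big(e^{-\beta x}+\theta_k\operatorname{sh}_\beta(x)\big).\tag{5}
$$
Indeed, (5) says that $(M_s-M_s^{(t)})^+\to0$, and this variable is at most $M_s$. Both $M_s$ and $M_s^{(t)}$ have mean $1$, so
$$
W\big[|M_s-M_s^{(t)}|\big]=2\,W\big[(M_s-M_s^{(t)})^+\big]\longrightarrow0 .
$$
With the Proposition, this gives (a), with convergence in total variation on each $\mathcal F_s$.

### An exact formula

For $r>0$, let
$$
w(r)=\sum_m\mu_m\int_0^re^{\alpha_m(r-l)+\gamma l}\,dl .
$$
Taking $r=y+l$ in (2) gives
$$
Z_u(x,k)=\int_0^\infty\Big[q_u(r+x)\,w(r)+\big(p_u(r-x)-p_u(r+x)\big)e^{\alpha_kr}\Big]dr .
$$
In particular $z_t=\int_0^\infty q_tw$, so $\rho_t(dr)=q_t(r)w(r)\,dr/z_t$ is a probability on $(0,\infty)$. Expanding the squares in the Gaussian densities, we have
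$$
\begin{aligned}
q_u(r+x)&=q_u(r)\,e^{-x^2/2u}\,(1+x/r)\,e^{-xr/u},\\
p_u(r-x)-p_u(r+x)&=q_u(r)\,e^{-x^2/2u}\operatorname{sh}_{r/u}(x),\\
q_u(r)&=q_t(r)\,(t/u)^{3/2}\,e^{-sr^2/(2tu)} .
\end{aligned}
$$
Hence $Z_u(x,k)/z_t=\int K_t\,d\rho_t$, where
$$
K_t(r)=\Big(\frac tu\Big)^{3/2}e^{-\frac{x^2}{2u}-\frac{sr^2}{2tu}}
\left[\Big(1+\frac xr\Big)e^{-xr/u}+\frac{e^{\alpha_kr}}{w(r)}\operatorname{sh}_{r/u}(x)\right]\ \ge 0.\tag{6}
$$
To prove (5), we only need to locate the mass of $\rho_t$.

### Case 1: $\max(\bar\alpha,\gamma)<0$

Here $\beta=0$. Integrating in the variables $y=r-l$ and $l$ gives
$$
I_0:=\int_0^\infty w(r)\,dr=\sum_m\frac{\mu_m}{\alpha_m\gamma},\qquad
I_1:=\int_0^\infty rw(r)\,dr=\sum_m\mu_m\frac{|\alpha_m|+|\gamma|}{\alpha_m^2\gamma^2}.
$$
The density of $\rho_t$ is proportional to $rw(r)e^{-r^2/2t}$. By monotone convergence, it tends pointwise to $rw(r)/I_1$. Also $K_t(r)\to1+x/r+xe^{\alpha_kr}/w(r)$. Fatou's lemma gives
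$$
\liminf_{t\to\infty}\int K_t\,d\rho_t\ \ge\ 1+x\,\frac{I_0+\alpha_k^{-2}}{I_1}=1+\theta_kx=h .
$$

### Case 2: $\max(\bar\alpha,\gamma)\ge0$

Here $\beta=\max(\bar\alpha,\gamma)$. Consider
$$
g(r):=e^{-\beta r}w(r)=\sum_m\mu_m\int_0^re^{-(\beta-\alpha_m)(r-l)}\,e^{-\kappa l}\,dl .\tag{7}
$$
The rates $\beta-\alpha_m$ and $\kappa$ are nonnegative, so $g(r)\le r$. For $m\in J$, one of the two rates is zero, so the corresponding term is positive and increasing in $r$. Thus $g\ge c$ on $[1,\infty)$ for some $c>0$.

Completing the square shows that $\rho_t(dr)$ is proportional to $r\,g(r)\,p_t(r-\beta t)\,dr$. Let $\xi$ be a standard normal variable. For $t\ge1$, this last measure has mass at least $c\,\mathbf P(\xi\ge1)$. Therefore, with $C$ independent of $t\ge1$,
$$
\rho_t(dr)\le C\,r^2\,p_t(r-\beta t)\,dr .
$$
For $a,\varepsilon>0$, let $G_t=\{r>a:\ |r/t-\beta|\le\varepsilon\}$. By the Gaussian tail bound,
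$$
\rho_t(G_t^c)\le\frac{Ca^3}{\sqrt{2\pi t}}+C\,\mathbf E\big[(\beta t+\sqrt t\,\xi)^2;\ |\xi|>\varepsilon\sqrt t\big]\longrightarrow0 .\tag{8}
$$

Next,
$$
\liminf_{r\to\infty}\frac{e^{\alpha_kr}}{w(r)}\ \ge\ \frac{\kappa\,\mathbf 1_{k\in J}}{\mu(J)}=\theta_k .\tag{9}
$$
This is trivial unless $\kappa>0$ and $k\in J$. In that situation $\alpha_k=\bar\alpha=\beta$, so the ratio is $1/g(r)$. Dominated convergence in (7) gives $g(r)\to\mu(J)/\kappa$, which proves (9).

By (6) and (9), $\liminf K_t(r)\ge h$ as $t\to\infty$, $r\to\infty$ and $r/t\to\beta$. So, given $\delta>0$, we can choose $a$ and $\varepsilon$ such that $K_t\ge h-\delta$ on $G_t$ for all large $t$. Since $K_t\ge0$, (8) yields $\liminf\int K_t\,d\rho_t\ge h-\delta$. This proves (5), and hence (a). ∎

## 5. Proof of (b)

Each description is a special case of the construction in Section 3.

**1.** Here $\beta=\gamma$ and $\eta=\infty$. So $\tilde X=L-B$, where $B$ has drift $\gamma$ and $L$ is its running maximum, and the rays are independent with law $\mu$. For the bang-bang process, Tanaka's formula writes $|Y|$ as its local time minus a Brownian motion with drift $\gamma$. By Skorokhod's lemma, the local time is the running maximum of that Brownian motion. Hence $|Y|$ and $\tilde X$ have the same law.

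**2.** Here $\beta=\bar\alpha>0$, $\kappa>0$ and $\nu=\mu(\,\cdot\mid J)$, so the rays are as stated.

First run the construction with $\eta$ of rate $\beta$ instead of $\kappa$. Then (3) and (4) add up to the radial density $e^{-\beta^2s/2}\cosh(\beta X_s)$. By the Cameron–Martin formula and symmetry, this is the density of the absolute value of Brownian motion with drift $\beta$.

The total local time of $\tilde X$ is $\eta$, because $\tilde X$ agrees with $X$ up to $\tau$ and has no later zero. Changing the rate of $\eta$ from $\beta$ to $\kappa$ therefore multiplies the law of $\tilde X$ by
$$
\frac{\kappa e^{-\kappa L_\infty}}{\beta e^{-\beta L_\infty}}=\frac{\bar\alpha-\gamma}{\bar\alpha}\,e^{\gamma L_\infty}.
$$

**3.** Here $\beta=0$ and $\eta=\infty$, so the constructed process is the spider.

**4.** Here $\beta=0$ and $\kappa=|\gamma|$. Up to $\tau$, the process is a spider run until local time $\eta$. By the strong Markov property, $B'=B_{\tau+\cdot}-\eta$ is a Brownian motion independent of $\eta$, of $V$, and of the spider up to $\tau$. After $\tau$ the process lies on the ray $V$, and
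$$
\tilde X_{\tau+t}=2\max_{[0,t]}B'-B'_t .
$$
By Pitman's theorem, this is a three-dimensional Bessel process from $0$. ∎

**Remark.** Pitman's theorem is needed only to identify the limit as a process. Section 4 obtains $M_s^{(t)}\to M_s$ in $L^1$ from (2) and the identity $W[M_s]=1$ alone. That identity is the sum of (3) and (4) with $F=1$. For this choice of $F$, it is enough that $L_s$ is uniform given the single variable $R_s$, which is immediate from (2).
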